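# Exact Rigid Quasilocal Frames in Smooth Spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A rigid quasilocal frame (RQF) is a sphere of observers whose radar distances to their neighbours never change. Epp, Mann and McGrath argued from perturbation series that such frames exist in arbitrary spacetimes and have six time-dependent degrees of freedom. We prove this for the full nonlinear equations, in every finite differentiability class and without assuming analyticity or symmetry. Every smooth spacetime contains exact small RQFs following any prescribed worldline and rotation, with a fixed shape that can be as close to round as we wish. In a generic spacetime the shape can be exactly round, and the known series is then the asymptotic expansion of a true solution. We also construct RQFs of finite size around perturbed black holes, identify the six free functions, and spin a rigid shell up from rest and back to rest.

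## 1 Introduction

A Newtonian rigid body can translate and rotate in any time-dependent way. Born carried the idea of rigid motion into relativity in 1909, but Herglotz and Noether soon showed that a Born-rigid volume cannot change its rotation [1]. A century later, Epp, Mann and McGrath proposed imposing Born's condition only on the *boundary* of a volume [2]. This leaves three equations for three functions, and defines a rigid quasilocal frame.

The central claim of that programme, collected in McGrath's thesis [4], is that RQFs exist in arbitrary spacetimes and recover all six Newtonian degrees of freedom. The evidence consists of special exact solutions, the linearization about a sphere at rest, and the first terms of expansions in rotation rate, radius and the post-Newtonian parameter [2–4]. A rigorous proof is left open there. Later work on geoids and the self-force builds on these perturbative constructions [5, 6], and we know of no general existence theorem for the full equations.

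The difficulty is that each order of the expansions contains more time derivatives than the last. When the congruence twists, the linearized equations are neither elliptic nor hyperbolic. Their principal part is that of Lewy's equation, which has *no* solution for most smooth sources [7].

Our way around this is a lower-order term, the cubic form of the rigid surface. For suitable shapes it vanishes at just six points, and dividing by a holomorphic approximation to it gives a positive energy identity, whatever the sign of the twist. Each of the six points acts as a boundary that accepts one free function of time. Four results follow.

1. Exact RQFs of finite size exist for all time in every small smooth perturbation of a static, spherically symmetric spacetime (Theorem 1).
2. Exact small RQFs exist along every framed worldline in every smooth spacetime. They can be exactly round if a curvature octupole is nondegenerate (Theorem 2).
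3. About each of these frames, the linearized solutions are parametrized by exactly six arbitrary functions of time, and they are tangent to families of exact RQFs (Theorem 3). For these frames, this answers the question posed in §2.3 of [4].
4. A rigid shell in flat spacetime can start from exact rest, spin, and return to exact rest (§6).

Several ingredients have precedents. The static problem is Weyl's embedding problem [8], and the complex form of its linearization is due to Vekua [9]. Stein found that a lower-order term can restore solvability to an operator related to Lewy's [10]. Integrating an antilinear term by parts is an idea of Taubes (see [11]), and Vekua-type operators on compact Lie groups are studied in [12]. Our energy identity is a singular version of Friedrichs' symmetric positive systems [13], which Lin combined with Nash–Moser iteration for local isometric embedding [14].

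In §2 we reduce the linearized equations to one complex equation, which we solve in §3. We construct exact RQFs in §4, count their degrees of freedom in §5, and turn to Ehrenfest's paradox in §6. The iteration scheme is in the Appendix.

## 2 RQFs and Their Perturbations

### 2.1 Definition of an RQF

Set $c=1$. Points of $\mathcal B=\mathbb R\times S^2$ are written $(t,x)$, with $x$ a unit vector. The unit round metric and its connection are $\mathbb S$ and $\mathbb D$, and a dot denotes $\partial_t$. We write $|\cdot|_s$ for the uniform $C^s$ norm, $\|\cdot\|_s$ for the $H^s(\mathcal B)$ norm, and $\|\cdot\|=\|\cdot\|_0$. The norm of an operator means that of its coefficients.

A quasilocal frame is an embedding $X$ of $\mathcal B$ in a spacetime $(M,g)$ with $X_t$ timelike. The horizontal plane $H$, orthogonal to the worldlines, is spanned by
$$e_i=\partial_i+b_i\partial_t,\qquad b_i=-\frac{g(X_i,X_t)}{g(X_t,X_t)}.$$
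With $E_i=dX(e_i)$, the radar metric is $\sigma[X]_{ij}=g(E_i,E_j)$. The frame is an RQF if $\dot\sigma=0$. We will solve
$$\sigma[X]=\sigma_* \tag{1}$$
for a prescribed metric $\sigma_*$ on $S^2$. Sums and differences of embeddings are taken in a fixed chart of $M$.

### 2.2 The Linearized Equations

Let $n$ be the outward unit normal, $k_{ij}=g(\nabla_{e_i}n,E_j)$ the horizontal extrinsic curvature, and $D$ the connection induced on $H$. Vary $X$ by $\xi=\Phi n+\phi$, with $\phi$ horizontal. The variation of $b_i$ drops out of $\sigma$ because $X_t\perp E_j$. So, whether or not $X$ is rigid,
$$(\sigma'[X]\xi)_{ij}=2\Phi k_{ij}+2D_{(i}\phi_{j)}. \tag{2}$$

Let $m_0$ be a complex null vector of the oriented round sphere, with $\mathbb S(m_0,\bar m_0)=1$. A field has weight $s$ if it is multiplied by $e^{is\theta}$ when $m_0$ is multiplied by $e^{i\theta}$. Let $\eth$ be the round covariant derivative along $m_0$. On weight 1, $\eth$ is surjective and its kernel consists of the six conformal Killing vectors.

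All our frames have $k>0$. There is then a unique vector $m=(m_0^i+\mu\bar m_0^i)e_i$ with $|\mu|<1$ and $k(m,m)=0$. Write $D_mm=-\alpha m-B\bar m$ and $w=\phi(m)$. The complex field $w$ has weight 1 and determines $\phi$. Contracting (2) twice with $m$ gives
$$\tfrac12(\sigma'\xi)(m,m)=Pw:=Lw+B\bar w,\qquad L=m+\alpha. \tag{3}$$
A real symmetric tensor that vanishes on $(m,m)$ is a multiple of $k$. Hence, once (3) is solved, the remaining component of (2) determines $\Phi$ algebraically.

We denote the coefficient of $\partial_t$ in $L$ by $a=m^ib_i$. Differentiating $k(m,m)=0$ along $m$ gives
$$B=\frac{(D_mk)(m,m)}{2k(m,\bar m)}. \tag{4}$$
This weight-3 field is Darboux's cubic form. The coefficients of $P$ are smooth functions of the derivatives of $X$ up to third order.

### 2.3 Octupoles

An *octupole* is a real symmetric trace-free tensor $Q_{IJK}$. Put
$$F=Q(x,x,x),\qquad p=Q(m_0,m_0,m_0).$$
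Since $\eth x^I=m_0^I$ and $\eth m_0^I=0$,
$$\eth^3F=6p,\qquad \eth p=0. \tag{5}$$
In a stereographic frame, the weight-3 solutions of $\eth p=0$ are the polynomials of degree at most six. A nonzero one has six zeros on the sphere. We call $Q$, or $p$, *nondegenerate* if these zeros are distinct. An example is $F=x^1x^2x^3$, for which $p$ vanishes at the six points on the coordinate axes.

## 3 Solving the Linearized Rigidity Equations

Fix a smooth family $p(t)$ of nondegenerate octupoles, constant near $t=+\infty$ and near $t=-\infty$. Consider any operator $Pw=Lw+B\bar w$ from weight 1 to weight 2, where $L$ is complex-linear and of first order, with $\partial_t$-coefficient $a$. For an integer $S\ge5$ and numbers $0<\delta\le1$ and $0\le\epsilon_1\le\epsilon$, assume
$$\begin{gathered}|L-\eth|_d\le\epsilon,\qquad |a|_d\le\epsilon_1,\qquad |B/\delta-p|_d\le\eta,\\ \epsilon+S\epsilon_1\le\eta,\qquad \epsilon_1(\epsilon+S\epsilon_1)\le\eta\delta .\end{gathered}\tag{6}$$
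Coefficients and data are assumed to have bounded derivatives up to a sufficiently high order, depending only on $S$.

**Proposition.** *There are an absolute integer $d$ and a number $\eta>0$, depending only on $p$, such that (6) implies the following. The form $B$ vanishes on exactly six curves $x_A(t)$, each carrying a distinguished frame for $w$. For every $f$ and all real functions $q_1,\dots,q_6$, the problem*
$$Pw=f,\qquad \operatorname{Re}w(t,x_A(t))=q_A(t) \tag{7}$$
*has exactly one solution with $|w|_3<\infty$. For $0\le s\le S-2$,*
$$|w|_s\le C\delta^{-2S-1}\Big(|(f,q)|_{s+d}+\big(|L|_{s+d}+|B/\delta|_{s+d}\big)\,|(f,q)|_d\Big), \tag{8}$$
*where $C$ depends only on $p$ and $S$.*

The proof occupies the rest of this section. The constants used to choose $\eta$, in §§3.1–3.2, do not depend on $S$.

### 3.1 A Normal Form

By the implicit function theorem, $B$ vanishes on six curves close to the zeros of $p$, and nowhere else. Let $\tilde p(t)$ be the solution of $\eth\tilde p=0$ with exactly these zeros, normalized by $\int_{S^2}\tilde p\,\bar p=\int_{S^2}|p|^2$. Then $|\tilde p-p|_1\le C\eta$. Our basic multiplier is
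$$V=1/\tilde p .$$

First we bring the six curves to rest by a $t$-dependent diffeomorphism of $S^2$ that is a rotation near each curve. To construct it, carry small discs along with the zeros of $p$ using cut-off rotation fields, and then apply cut-off small rotations to reach the zeros of $B$. We transport all objects, including the volume form $dt\,d\mathbb S$, and call the transported $\eth$ operator $L^\circ$.

The transported bundles can be identified with $t$-independent ones in such a way that, near each curve $z=0$, there are $t$-independent frames in which
$$L^\circ=\partial_{\bar z},\qquad V\,dt\,d\mathbb S=\frac{1+\mathcal O(|z|)}{z}\,dt\,d^2z. \tag{9}$$
Indeed, the first relation holds in any holomorphic frame, and rescaling that frame by a function of $t$ multiplies the residue by its square. This fixes the frame on each curve up to sign. It is the frame meant in (7).

Next, near a curve, $L$ is a multiple of $\partial_{\bar z}+\mu\partial_z+a\partial_t+\alpha$. Mark values at $z=0$ by a star, and solve $\zeta+\mu_*\bar\zeta=-a_*$ for $\zeta(t)$. Take as new variables
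$$z-\mu_*\bar z,\qquad t+\zeta\bar z+\bar\zeta z,\qquad e^{\alpha_*\bar z}w,$$
and divide the equation by the new coefficient of $\partial_{\bar z}$. Cut these changes off outside a fixed disc. They have size $C\epsilon$, and $\zeta$ has size $C\epsilon_1$. They leave the curves, and the values of $w$ on them, unchanged.

We keep the same expressions for $L^\circ$, $V$ and the volume form in the new variables. Substitution shows that *every coefficient of $L-L^\circ$ now vanishes on the six curves*. The bounds $C\epsilon$ on $L-L^\circ$ and $C\epsilon_1$ on $a$ persist. If $\rho$ is the distance to the curves, then
$$|V|\le C/\rho,\qquad |VB/\delta-1|\le C\eta, \tag{10}$$
because $B/\delta-\tilde p$ is $C\eta$-small in $C^1$ and vanishes on the curves.

These changes are built from a fixed number of derivatives of $L$ and $B/\delta$ by products, compositions and inverse functions. Such operations obey estimates that are linear in the highest norm [15, Appendix A]. After enlarging $d$, it therefore suffices to prove the Proposition in the new variables. There we put $\kappa_s=1+|L|_s+|B|_s$, and we have $\kappa_3\le C$.

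Finally, subtract from $w$ a cut-off of $q_A+\bar z f(t,x_A)$ near each curve. This reduces us to the case where $q=0$ and $f$ vanishes on the curves. Until the last paragraph of §3.4 we take square-integrable data.

### 3.2 The Energy Identity

Write $L=\ell+\alpha$ and $\ell=\ell_0+a\partial_t$, with $\ell_0$ tangent to the spheres. Let $\nabla_H$ denote derivatives along $\ell$ and $\bar\ell$. Let $b$ be the real one-form on the spheres with $b(\ell_0)=a$. Then $dt-b$ annihilates $\ell$ and $\bar\ell$, so
$$\dot\ell=\gamma\,\partial_t+(\text{a combination of }\ell,\bar\ell),\qquad \gamma=\dot b(\ell_0). \tag{11}$$
All coefficients in (11) vanish on the curves, and $|\gamma|+|\dot\gamma|\le C\epsilon_1$.

The quantity $\beta=\alpha-\tfrac12V^{-1}\operatorname{div}(V\ell)$ is globally defined away from the curves. It vanishes when $L=L^\circ$, since $Vw\,\eth w=\tfrac12\eth(Vw^2)$ is a divergence. The pole of $V$ is compensated by the vanishing of $L-L^\circ$, so $|\beta|+|\dot\beta|\le C\epsilon$.

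For $0\le s\le S$, solve on each sphere
$$\ell_0\psi=2(\beta+s\gamma).$$
This is possible because $\eth$, and hence its small perturbation $\ell_0$, maps mean-zero functions in $W^{1,4}(S^2)$ isomorphically onto $L^4$. Differentiating in $t$ and using $W^{1,4}\subset C^0$, we obtain
$$|\psi|+|\dot\psi|\le C(\epsilon+s\epsilon_1)\le C\eta .$$
With the corrected multiplier $U=Ve^{\psi}$, the product rule gives, away from the curves,
$$Uv\,(P+s\gamma)v=\tfrac12\operatorname{div}(Uv^2\ell)+UB|v|^2-\tfrac12Ua\dot\psi\,v^2. \tag{12}$$

Let $v\in H^3$ satisfy $\operatorname{Re}v=0$ on the curves. Integrate (12) outside thin tubes around the curves, and let the tubes shrink. By (9) and the distributional identity $\partial_{\bar z}(1/z)=\pi\delta^2(z)$, the divergence contributes
$$-\frac\pi2\sum_A\int e^\psi v^2\,dt=\frac\pi2\sum_A\int e^\psi|v|^2\,dt .$$
This has nonnegative real part. By (10), $\operatorname{Re}(UB)\ge\delta/2$. By (6), $|Ua\dot\psi|\le C\eta\delta$. For small $\eta$, the real part of the integral of (12) is therefore at least $C^{-1}\delta\|v\|^2$, and so
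$$\delta\|v\|\le C\,\|\rho^{-1}(P+s\gamma)v\|. \tag{13}$$
Taking $s=0$ proves uniqueness. Notice that the sign of the twist has played no role.

### 3.3 Higher Derivatives

Let $\mathcal D$ consist of the $w\in H^{S+3}$ with $\operatorname{Re}w=\partial_{\bar z}w=0$ on the curves. For such $w$, the field $f=Pw$ vanishes on the curves. For $1\le s\le S$, put $w_s=\partial_t^sw$ and
$$[f]_s=\|f/\rho\|+\|\partial_t^sf/\rho\|+\|f\|_{s-1},\qquad \mathcal R=\|w\|_{s-1}+\kappa_{s+2}\|w\|.$$
Since $H^2(S^2)\subset C^{1/2}$, we have $[f]_s\le C\|f\|_{s+2}$.

Differentiate $Pw=f$ $s$ times in $t$. For $i\ge1$, the $i$th time derivative of any coefficient vanishes on the curves, and is therefore bounded by $C\rho\,\kappa_{i+1}$. Using (11), we find $(P+s\gamma)w_s=\partial_t^sf+R_s$, where
$$\|R_s/\rho\|\le C\Big(\|\nabla_Hw_{s-1}\|+\|w\|_{s-1}+\sum_{i=2}^s\kappa_{i+1}\|w\|_{s-i+1}\Big)\le C\big(\|\nabla_Hw_{s-1}\|+\mathcal R\big).$$
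The last step is interpolation. Now (13) gives
$$\delta\|w_s\|\le C\big([f]_s+\|\nabla_Hw_{s-1}\|+\mathcal R\big). \tag{14}$$

The horizontal derivative is of lower order. Two integrations by parts give $\|\nabla_Hv\|^2\le C(\|Lv\|^2+\|v\|\|v\|_1)$. Using the equation differentiated $s-1$ times, we get
$$\|\nabla_Hw_{s-1}\|\le C\big(\|f\|_{s-1}+\mathcal R+\|w\|_{s-1}^{1/2}\|w\|_s^{1/2}\big). \tag{15}$$

The operator $L_0=L-a\partial_t$ is elliptic on each sphere. Applied to a derivative of $w$ of order $s-1$, its elliptic estimate trades one spatial derivative for one time derivative. Repeating this gives
$$\|w\|_s\le C\big(\|w_s\|+\|f\|_{s-1}+\mathcal R\big). \tag{16}$$

Combine (14)–(16) with $\|w\|_{s-1}\le C\|w\|^{1/s}\|w\|_s^{1-1/s}$ and Young's inequality. The result is $\|w\|_s\le C\delta^{-1}[f]_s+C\delta^{-2s}\kappa_{s+2}\|w\|$. Together with (13), this gives
$$\|w\|_s\le C\delta^{-2s-1}\big([f]_s+\kappa_{s+2}\|f/\rho\|\big). \tag{17}$$
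The same proof applies to $P_Kw=Lw+KB\bar w$, uniformly for $K$ in any interval $[1,K_*]$.

### 3.4 Existence

We first solve the problem for large $K$, and then lower $K$ to 1. In this argument constants may depend on $P$.

Let $\Delta_h$ be the centred difference quotient in $t$, and let $s=S+3$. For $0\le\tau\le1$, put
$$P^{h,\tau}w=L_0w+\tau a\Delta_hw+KB\bar w .$$
Let $\mathcal X$ consist of the $w\in H^s(\mathbb R;H^{s+1}(S^2))$ with $\operatorname{Re}w=\partial_{\bar z}w=0$ on the curves. Let $\mathcal Y$ consist of the $f\in H^s(\mathbb R;H^s(S^2))$ vanishing there. For $h>0$, the operator $P^{h,\tau}:\mathcal X\to\mathcal Y$ is bounded.

Use the multiplier $U$ constructed for the undifferentiated equation. The function $Ua$ is Lipschitz in $t$. Hence $UvL_0v$ is a divergence on each sphere plus $\mathcal O(|v|^2)$, and summation by parts gives $|\int Ua\,v\Delta_hv|\le C\|v\|^2$. For large $K$, it follows that
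$$K\|v\|\le C\|\rho^{-1}P^{h,\tau}v\|.$$
Differentiate $P^{h,\tau}w=f$ $s$ times, and now bound all commutators crudely. This inequality and ellipticity give
$$K\|w_s\|\le C\|w\|_s+C_K\big([f]_s+\|w\|_{s-1}\big),$$
$$\|w\|_s\le C\|w_s\|+C_K\big(\|f\|_{s-1}+\|w\|_{s-1}\big),$$
where $C$ is independent of $K$. Fix a large $K=K_*$. Interpolation then yields
$$\|w\|_s\le C[f]_s\quad\text{uniformly in }h\text{ and }\tau. \tag{18}$$
For fixed $h$, ellipticity improves this to $\|w\|_{\mathcal X}\le C_h\|f\|_{\mathcal Y}$.

At $\tau=0$ there is a separate elliptic problem on each sphere. The operator has real index 6, like $\eth$, and we impose six real conditions. The identity on a single sphere shows that the problem is injective, uniformly in $t$. It is therefore invertible, and so is $P^{h,0}:\mathcal X\to\mathcal Y$. By the method of continuity, $P^{h,1}$ is invertible too. Letting $h\to0$ and using (18), we obtain a weak limit $w\in\mathcal D$ with $P_{K_*}w=f$, for any $f\in\mathcal Y$.

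Let $\mathcal Z$ be the completion, in the norm $[\cdot]_S$, of the $H^{S+2}$ fields vanishing on the curves. Mollifying and then correcting the values on the curves shows that $\mathcal Y$ is dense in $\mathcal Z$. So $P_{K_*}\mathcal D$ is dense. By (17),
$$[B\bar w]_S\le C\|w\|_S\le C'[P_Kw]_S\qquad(w\in\mathcal D,\ 1\le K\le K_*).$$
By successive approximation, density of $P_K\mathcal D$ therefore passes from $K$ to $K'$ whenever $|K-K'|\le1/(2C')$. After finitely many steps we reach $K=1$.

Given $f\in\mathcal Z$, choose $w^{(\nu)}\in\mathcal D$ with $Pw^{(\nu)}\to f$. By (17), the sequence converges in $H^S$ to a solution of (7) that obeys (17).

It remains to treat data that are only bounded. Let $\omega=1/\cosh(t-t_0)$. The operator $\omega P\omega^{-1}=P-a\dot\omega/\omega$ has the same normal form and bounds, and $\|\omega f\|_s\le C|f|_s$. We can thus solve for $\omega w$. Weights with different $t_0$ are comparable, so by uniqueness they all give the same $w$. Estimate (17) and Sobolev's inequality near $t=t_0$ now give (8). ∎

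## 4 RQFs in Curved Spacetime

By §2.2, the Proposition with $q=0$ provides a right inverse of $\sigma'[X]$ wherever (6) holds. The Lemma in the Appendix then corrects an approximate solution of (1) to an exact one. Our task in this section is to verify (6). No field equations are used.

### 4.1 Frames of Finite Size

Consider a static, spherically symmetric metric
$$g_0=-N(y)^2dt^2+dy^2+R(y)^2\,\mathbb S$$
near a radius $y_0$ with $R'(y_0)>0$. Any radius outside a Schwarzschild horizon is allowed. Fix a nondegenerate octupole, and let $X_0$ be the static frame $y=y_0+\delta F(x)$, with radar metric $\sigma_0$.

**Theorem 1.** *There is $\delta_0>0$ such that, for $0<\delta<\delta_0$ and every $j$, there are $J$, $\varepsilon>0$ and $C$ with the following property. Let $g$ be any spacetime metric near the tube, $X_*$ any frame, and $\sigma_*$ any metric on $S^2$, with*
$$|g-g_0|_J+|X_*-X_0|_J+|\sigma_*-\sigma_0|_J<\varepsilon .$$
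*Then $g$ admits an RQF $X$, defined for all $t$, with*
$$\sigma[X]=\sigma_*,\qquad |X-X_*|_j\le C\,|\sigma[X_*]-\sigma_*|_{J-1}. \tag{19}$$

*Proof.* On $X_0$ in $g_0$ we have $a=0$, $L=\eth+\mathcal O(\delta)$ and
$$k=(R'/R)\,\sigma_0-\delta\,\mathbb D\mathbb DF+\mathcal O(\delta^2).$$
The term proportional to $\sigma_0$ contributes to (4) only at second order. By (5),
$$B=-\frac{3\delta}{RR'}\,p+\mathcal O(\delta^2). \tag{20}$$
Absorb the constant factor into $p$. For small $\delta$, (6) then holds with room to spare and with $\epsilon_1=0$. Thus $\delta_0$ does not depend on $S$. For each $S$, (6) continues to hold on a neighbourhood of $(g_0,X_0)$. Estimate (8) gives the hypothesis of the Lemma, with a fixed $\Lambda$, for $\mathcal F(v)=\sigma[X_*+v]-\sigma_*$. The conclusion of the Lemma is (19). ∎

The perturbation may have any time dependence. Weak tidal fields, weak gravitational waves and slow rotation of a black hole are all included.

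### 4.2 Small Frames in an Arbitrary Spacetime

Let $\mathcal C$ be a compact segment of a smooth timelike worldline, carrying any smooth orthonormal triad. Its acceleration and rotation are six arbitrary functions of time. In the associated Fermi coordinates $(T,X^I)$,
$$g_{0I}=\mathcal O(|X|),\quad g_{IJ}=\delta_{IJ}+\mathcal O(|X|^2),\quad g_{0I}X^I=0,\quad g_{IJ}X^J=X^I. \tag{21}$$
Let $h_{IJ}=g_{IJ}-g_{0I}g_{0J}/g_{00}$ be the radar three-metric at fixed $T$. Define the *curvature octupole* $Q(T)$ as the symmetric trace-free part of $\nabla\mathrm{Ric}(h)$ at $X^I=0$. In vacuum, with a non-rotating triad, this is the usual tidal octupole: the symmetric trace-free part of $\nabla_KR_{0I0J}$.

We consider two choices of shape $Y_0:S^2\to\mathbb R^3$:

- **(a)** $Y_0=(1+\delta F)x$, for a fixed nondegenerate octupole and any fixed, sufficiently small $\delta>0$. No condition is placed on the spacetime or the motion.
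- **(b)** $Y_0=x$, the round sphere. Here we assume that $Q(T)$ is nondegenerate along $\mathcal C$.

**Theorem 2.** *In either case there are smooth maps $Y_\nu(t,x)$, $\nu\ge2$, satisfying*
$$\int Y_\nu\,d\mathbb S=0,\qquad\int Y_0\times Y_\nu\,d\mathbb S=0, \tag{22}$$
*with the following property. For all $j$ and $N$, and all sufficiently small $r>0$, there is a $C^j$ RQF along $\mathcal C$ whose radar metric is exactly $r^2\,dY_0\cdot dY_0$, and*
$$X=\Big(t,\ rY_0+\sum_{2\le\nu<N}r^{\nu+1}Y_\nu\Big)+\mathcal O(r^{N+1})\quad\text{in }C^j. \tag{23}$$

Conditions (22) say that, to the chosen order, the frame is centred on $\mathcal C$ and turns with the triad. In case (b), $Y_2$ is the term computed in [3, 4].

*Proof.* We first extend the metric to all times, replacing $g_{ab}(T,X)$ by $g_{ab}(\chi(T),X)$. Here $\chi$ is the identity near the time interval of $\mathcal C$, takes values in a slightly larger interval, and is constant near $\pm\infty$. This preserves (21) and the nondegeneracy of $Q$.

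For $X=(t,0)+rZ$, with $Z$ four-vector valued, we have $X_t=\partial_T+r\dot Z$ and $X_i=rZ_i$. It follows that $\sigma/r^2$, $k/r$ and the coefficients of $P$ are smooth in $r$ and the derivatives of $Z$, down to $r=0$. For $Z=(0,Y)$, (21) gives $\sigma/r^2=dY\cdot dY+\mathcal O(r^2)$.

Inserting $Y=Y_0+\sum r^\nu Y_\nu$ gives at each order an equation
$$2\,dY_0\cdot dY_\nu=\text{a known smooth tensor}.$$
It contains no time derivative of $Y_\nu$. Its reduced operator (3) is $\eth$ or a small perturbation of $\eth$. It is therefore surjective with a six-dimensional kernel, which must consist of the Euclidean motions. So (22) determines $Y_\nu$ uniquely. Truncating at order $N'$ gives a frame $X_*$ for which
$$\mathcal F(v)=r^{-2}\sigma[X_*+rv]-dY_0\cdot dY_0$$
satisfies $|\mathcal F(0)|_s=\mathcal O(r^{N'})$ for every $s$.

In case (a), (20) shows that (6) holds at $r=0$ with $\epsilon_1=0$. For each $S$, it then holds for small $r$ and $v$.

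In case (b), we show in §4.3 that on $X_*$
$$L=\eth+\mathcal O(r^2),\qquad B=-\tfrac12r^3\,Q(m_0,m_0,m_0)+\mathcal O(r^4), \tag{24}$$
with any fixed number of derivatives. These relations persist for $|v|_{d+3}\le r^4$. Take $\epsilon=\epsilon_1=Cr^2$ and $\delta=r^3$. The last condition in (6) reads $C^2(1+S)r^4\le\eta r^3$, so (6) holds for small $r$.

In both cases the Lemma applies with $\Lambda\le Cr^{-n_0}$, where $n_0$ depends on $j$ but not on $N'$. Choosing $N'$ large gives an exact solution with $|v|_j=\mathcal O(r^N)$. ∎

### 4.3 The Cubic Form of a Round Frame

We now derive (24). The first step is to show that time dependence does not affect $B$ below order $r^4$.

Write $g=h-\vartheta\otimes\vartheta$, where $\vartheta=g_{0a}dX^a/\sqrt{-g_{00}}$. On $X_*$ we have $Y=x+\mathcal O(r^2)$, so $\dot Y$, $\dot h$ and $b_i$ are all $\mathcal O(r^2)$. The vector $\hat E_i=E_i/r$ has time component $\mathcal O(r)$ and space components $\partial_iY+\mathcal O(r^4)$. Orthogonality to $X_t$ shows that $\vartheta(\hat E_i)$ and $\vartheta(n)$ are $\mathcal O(r^3)$. Hence $n$ has time component $\mathcal O(r)$, and its spatial part is the $h$-normal of the surface up to $\mathcal O(r^4)$.

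The tensor $k/r$ and the connection $D$ are determined by
$$g(\nabla_{e_i}\hat E_j,W)=g_{ab}\,e_i(\hat E_j^a)W^b+r\,\Gamma_{cab}W^c\hat E_i^a\hat E_j^b,\qquad W=n\text{ or }\hat E_l .$$
For fixed vectors this expression is linear in $g$. Each term coming from $\vartheta\otimes\vartheta$ contains $\vartheta(n)$ or $\vartheta(\hat E)$ multiplied by $\mathcal O(r)$. The terms from $h$ with a time derivative contain either $b_i\partial_t\hat E_j^I$, or $r\dot h$ times a time component. All of these are $\mathcal O(r^4)$.

Thus, up to $\mathcal O(r^4)$, $B$ and $L_0$ are those of the surface $rY(t,\cdot)$ in the Riemannian metric $h(t)$. Since $a=\mathcal O(r^2)$, the first half of (24) follows.

By (21), the $X^I$ are normal coordinates for $h(t)$. Let $\Sigma$ be its Schouten tensor. The normal-coordinate expansion shows that the sphere $|X|=ry$ has metric $r^2$ times
$$y^2\mathbb S_{ij}-\tfrac13r^2y^4\big(\Sigma(x,x)\mathbb S_{ij}+\Sigma_{ij}\big)-\tfrac16r^3y^5\big(\nabla_x\Sigma(x,x)\mathbb S_{ij}+\nabla_x\Sigma_{ij}\big)+\mathcal O(r^4).$$
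Through order $r^3$, $B$ is therefore a linear, rotation-equivariant function of $\Sigma$ and $\nabla\Sigma$ at the origin. A weight-3 field contains only spherical harmonics of degree at least 3. Only the symmetric trace-free part of $\nabla\Sigma$, which is $Q$, can contribute. We may thus set $\Sigma=0$ and $\nabla\Sigma=Q$.

Put $F=Q(x,x,x)$, and let $\hat Q_{ij}$ be the tangential part of $Q(x,\cdot,\cdot)$. Then $\mathbb D\mathbb DF=6\hat Q-3F\mathbb S$. The metric perturbation $-\tfrac16(F\mathbb S+\hat Q)$ is cancelled by
$$Y_3=\tfrac18F\,x+\tfrac1{72}\mathbb DF .$$
The tangential displacement changes $k/r$ and $\sigma/r^2$ equally. Modulo multiples of $\mathbb S$, the $r^3$ coefficient of $k/r-\sigma/r^2$ is then
$$-\tfrac16\big(\tfrac52-1\big)\hat Q-\tfrac18\,\mathbb D\mathbb DF\equiv-\hat Q .$$
Since $(\mathbb D_{m_0}\hat Q)(m_0,m_0)=Q(m_0,m_0,m_0)$, equation (4) gives the second half of (24).

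The condition in case (b) is generic. It is clearly open. By the Maxwell–Sylvester theorem [16], the zeros of a nonzero real octupole form three antipodal pairs, which determine it up to a real factor. The degenerate octupoles therefore form a set of dimension five in $\mathbb R^7$. For almost every constant $Q'$, the curve $Q(T)+Q'$ avoids this set. We can realize this shift by adding to $g_{IJ}$ a cut-off of the corresponding cubic normal-coordinate term. The change is arbitrarily small, and it preserves the acceleration and rotation of $\mathcal C$.

### 4.4 Why the Cubic Form Is Needed

Theorem 1, with its estimate (19), is *false* for $\delta=0$, even when $g_0$ is flat. Consider the metrics
$$g_\omega=-\big(dT-\omega(X^1dX^2-X^2dX^1)\big)^2+\delta_{IJ}dX^IdX^J,$$
which tend to the Minkowski metric as $\omega\to0$. The quotient by $\partial_T$ is Euclidean. So the unit sphere $X_0$ is an RQF with $k=\mathbb S$, $B=0$ and $b=\omega\sin^2\theta\,d\varphi$. For $\omega\ne0$, the bracket $[m,\bar m]$ lies outside the span of $m$ and $\bar m$ away from the equator.

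Hörmander's theorem [7] states that, for a first-order operator with this property, some $f\in C_c^\infty$ admits no distributional solution of $Lw=f$. Choose a smooth, compactly supported symmetric tensor $g'$ with $g'(m,m)=-2f$ on the tube.

If (19) held with $j=2$, each metric $g_\omega+\lambda g'$ with small $\omega$ and $\lambda$ would have a unit round RQF $X_\lambda$ with $|X_\lambda-X_0|_2\le C\lambda$. As $\lambda\to0$, a subsequence of $(X_\lambda-X_0)/\lambda$ would converge locally in $C^1$. The component of the limit along $X_t$ does not affect $\sigma$, and its horizontal component would solve $Lw=f$. This is a contradiction.

Order-by-order solvability of the small-sphere series thus does not guarantee that even the linearized equations can be solved at finite radius.

## 5 The Six Degrees of Freedom

Let $X$ be a frame given by Theorem 1 or 2. In the second case we regard it as defined for all $t$ in the extended metric. Since $\dot\sigma=0$, a variation along $X_t$ only reparametrizes time, so we take variations $\xi\perp X_t$. Define
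$$q_A[\xi](t)=\operatorname{Re}w(t,x_A(t)),\qquad A=1,\dots,6 .$$
This is one component of the tangential displacement at the $A$th zero of the cubic form.

**Theorem 3.** *Fix $j$. Let $X$ be constructed in $C^J$, with $J$ large enough and with $\varepsilon$ or $r$ small enough. Then:*

1. *For any six functions $q_A(t)$ with all derivatives bounded, there is exactly one $\xi\perp X_t$ with $|\xi|_3<\infty$, $\sigma'[X]\xi=0$ and $q_A[\xi]=q_A$.*
2. *For each such $\xi$ and all small $\lambda$, there is an exact RQF $X_\lambda=X+\lambda\xi+\mathcal O(\lambda^2)$, in $C^j$, with the same radar metric as $X$.*
3. *Let $X'$ be an RQF with the same radar metric, sufficiently $C^J$-close to $X$, and parametrized so that $X'-X\perp X_t$. Then $|X'-X|_0\le C\,|q[X'-X]|_d$. In particular, $X'=X$ if the six functions vanish.*

*Proof.* The frames constructed above satisfy (6) with room to spare, for any preassigned $S$. Part 1 is the Proposition with $f=0$, which also gives $\xi$ any preassigned number of bounded derivatives.

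For part 2, $\sigma[X+\lambda\xi]-\sigma[X]$ is $\mathcal O(\lambda^2)$ in the norm required by the Lemma. Apply the Lemma with $X_*=X+\lambda\xi$.

For part 3, put $\xi=X'-X$. Taylor's formula gives $|\sigma'[X]\xi|_d\le C|\xi|_{d+1}^2$. With $d$ enlarged as in the Appendix, (8) and interpolation give
$$|\xi|_0\le C|q[\xi]|_d+C|\xi|_0\,|\xi|_{2d+2}.$$
The last term is absorbed when $|\xi|_{2d+2}$ is small. ∎

The parametrization in part 3 can always be arranged by the implicit function theorem, so it fixes only the time gauge.

## 6 Ehrenfest's Paradox

Section 2.4 of [4] treats perturbatively a shell that starts at rest, spins, and stops. Our construction gives an exact version for the shapes (a).

In Minkowski space, let the triad along an inertial worldline rotate with any smooth angular velocity supported in $0\le t\le1$. Its axis may vary. We claim that *the RQF of Theorem 2 can be chosen to be exactly at rest for $t\le0$ and for $t\ge1$*.

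No extension of the metric is needed here. The $Y_\nu$ are determined locally in time, so they vanish outside $[0,1]$. Suppose an iterate $v$ in the Appendix is supported in $[0,1]$. Outside this interval, both $a$ and $\mathcal F(v)$ vanish. There, (12) with $s=0$ can be integrated over each sphere separately, and it shows that the correction vanishes too.

It remains to choose smoothing operators that preserve this support. Split a field by a partition of unity into parts supported in $[0,\tfrac23]$ and $[\tfrac13,1]$. Smooth the first part with a kernel supported at positive times, and the second with one supported at negative times. All iterates are then supported in $[0,1]$, and so is their limit. By (23), the shell follows the prescribed rotation to any chosen order in $r$.

## 7 Discussion

We have shown that exact RQFs exist in every smooth spacetime, and that the frames constructed here have six arbitrary time-dependent degrees of freedom. The conservation laws of [3, 4] are exact identities on any RQF, so they now apply to frames known to exist in dynamical spacetimes without symmetry.

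The number six appears in two ways. Perturbatively, it counts the conformal Killing vectors of the sphere. In the exact theory it also counts the zeros of the cubic form, where the free data are prescribed. The two counts agree because both equal $3\chi(S^2)$.

Our results have three limitations. First, the frames have any prescribed finite differentiability, but the allowed radius or perturbation depends on it. We do not claim $C^\infty$ frames at fixed radius, or convergence of the series. Second, the frames are either small or close to static, so relativistic rim speeds are not covered. Third, Theorem 2 does not cover exactly round frames with a degenerate curvature octupole, such as the round shell spun up in flat spacetime. The example of §4.4 shows that the linear theory can fail for round frames, and nonlinear existence in the degenerate case remains open.

## Appendix: From Approximate to Exact Frames

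We use Moser's scheme [17], keeping track of the constants. Let $\mathcal F(v)$ be a smooth function of position, $v$ and $\partial v$. Assume that its derivatives up to order $S+d+2$ are bounded when $|v|_1$ is small. We enlarge $d$ by 4, to allow for the derivatives used in passing between $X$ and $P$.

**Lemma.** *Let $j\ge d$, $S=j+9d+18$ and $\Lambda\ge1$. Suppose that, for every $v$ with all derivatives bounded and $|v|_d\le1/\Lambda$, the operator $\mathcal F'(v)$ has a right inverse satisfying*
$$|G(v)f|_s\le\Lambda\big(|f|_{s+d}+|v|_{s+d}|f|_d\big),\qquad s\le S.$$
*Then there is $C$, independent of $\Lambda$, such that if $e:=|\mathcal F(0)|_{S+d}\le(C\Lambda)^{-4d-8}$, the equation $\mathcal F(v)=0$ has a solution with $|v|_j\le2(C\Lambda)^{d+2}e$.*

In our applications, the hypothesis follows from (8) with $S+2$ in place of $S$.

*Proof.* Convolution in $t$ and in charts of $S^2$, using kernels with enough vanishing moments, gives operators $\Pi_\theta$ with
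$$|\Pi_\theta u|_{s'}\le C\theta^{s'-s}|u|_s,\qquad |(1-\Pi_\theta)u|_s\le C\theta^{s-s'}|u|_{s'}$$
for $s\le s'\le S+d+1$. Put $\theta_0=C\Lambda$ with $C$ large, $\theta_{\nu+1}=\theta_\nu^{3/2}$, and $v_0=0$. Define
$$\xi_\nu=G(v_\nu)\mathcal F(v_\nu),\qquad v_{\nu+1}=v_\nu-\Pi_{\theta_\nu}\xi_\nu .$$
Let $e_\nu=|\mathcal F(v_\nu)|_{j+d}$, $H_\nu=e+|v_\nu|_{S+d+1}$ and $b=4d+8$. We prove by induction that
$$H_\nu\le e\,\theta_\nu^{2d+4},\qquad e_\nu\le e\,(\theta_0/\theta_\nu)^b,\qquad |v_\nu|_{j+d+1}\le2e\,\theta_0^{d+2}.$$
These hold for $\nu=0$. Since $e\theta_0^b\le1$, the third bound keeps $v_\nu$ in the allowed neighbourhood.

The composition estimate $|\mathcal F(v_\nu)|_{S+d}\le CH_\nu$ gives $|\xi_\nu|_S\le C\Lambda H_\nu$. Hence
$$H_{\nu+1}\le\theta_\nu^{d+2}H_\nu\le e\,\theta_{\nu+1}^{2d+4}.$$

Next, $|\xi_\nu|_j\le2\Lambda e_\nu$, so $|v_{\nu+1}-v_\nu|_{j+d+1}\le\theta_\nu^{d+2}e_\nu$. Summing over the steps taken gives the third bound.

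Finally, Taylor's formula gives
$$\begin{aligned}e_{\nu+1}&\le C|\Pi_{\theta_\nu}\xi_\nu|_{j+d+1}^2+C|(1-\Pi_{\theta_\nu})\xi_\nu|_{j+d+1}\\&\le\tfrac12\theta_\nu^{2d+4}e_\nu^2+\tfrac12\,e\,\theta_\nu^{\,j+3d+6-S}\ \le\ e\,(\theta_0/\theta_{\nu+1})^b .\end{aligned}$$
Here we used $e\theta_0^b\le1$ and $S-j-3d-6=3b/2$. This closes the induction. The sequence $v_\nu$ converges in $C^{j+d+1}$, and $e_\nu\to0$. ∎
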